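# The centre of a modular finite W-algebra: factoriality, F-regularity and the exact Azumaya locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a finite W-algebra in characteristic $p$ under the standard hypotheses, and let $Z$ be its centre. Shu and Zeng proved a Veldkamp theorem for $Z$ and showed that the Azumaya locus of $A$ is the smooth locus of $Z$. We strengthen both results. We prove that $Z$ is a strongly F-regular unique factorisation domain, that it is a direct summand of $A$, and that Veldkamp's theorem survives every base change of the Harish-Chandra centre. We determine the Azumaya locus explicitly, prove a sharp gap below the maximal dimension of simple modules, and decide when the Azumaya and smooth loci of a central reduction agree.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $G$ be a connected reductive group over $k$ satisfying the *standard hypotheses*: the derived group is simply connected, $p$ is good, and $\mathfrak g=\operatorname{Lie}G$ has a nondegenerate invariant symmetric form. This includes $GL_q$ for all $p$.

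Fix a maximal torus $T$, with Lie algebra $\mathfrak t$, roots $\Phi$, coroot vectors $h_\alpha\in\mathfrak t$ and Weyl group $W$. We use the form to identify $\mathfrak g=\mathfrak g^*$ and $\mathfrak t=\mathfrak t^*$. For a nilpotent $e\in\mathfrak g$ put
$$r=\dim T,\qquad N=|\Phi|/2,\qquad n=\dim\mathfrak g^e,\qquad m=(n-r)/2 .$$

Let $A=U(\mathfrak g,e)$ be the finite W-algebra of Premet and Goodwin–Topley [GT]. It quantises a good transverse slice $S$ at $e$. Write $Z$ for its centre, $\mathcal Z=\operatorname{Spec}Z$, and $Z_p\cong k[S^{(1)}]$ for its $p$-centre, where $(1)$ denotes the Frobenius twist. Let $\mathcal H=U(\mathfrak g)^G=k[f_1,\dots,f_r]$, and let $\mathcal H_p$ be its intersection with the $p$-centre of $U(\mathfrak g)$. Write $f^{\mathbf t}=f_1^{t_1}\cdots f_r^{t_r}$, where always $0\le t_i<p$.

### Previous results

Shu and Zeng proved the following for $p\gg0$ in [SZ1], and under the standard hypotheses in [SZ2]:

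> *$Z=Z_p\otimes_{\mathcal H_p}\mathcal H$ is free over $Z_p$ on the $f^{\mathbf t}$, and the Azumaya locus of $A$ is the smooth locus of $\mathcal Z$.*

They show that the complement of this locus has codimension at least 2, and in [SZ2] that $\mathcal Z$ is rational.

More is known for $e=0$, where $A=U(\mathfrak g)$. Factoriality of $Z$, conjectured by Braun and Hajarnavis, was proved by Premet–Tange [PT] in type A and by Tange [Ta] in general. Krylyuk [Kr] described the singular points of $\mathcal Z$ when $p\nmid|W|$. The nilpotent cone is Frobenius split by [KLT], and Jeffries–Pandey–Singh [JPS] proved that it is F-regular for $\mathfrak{gl}_q$.

### New results

The following theorems hold for every nilpotent $e$ under the standard hypotheses.

**Theorem A (split and universal Veldkamp theorem).**

1. *The $f^{\mathbf t}$ form part of a $Z_p$-basis of $A$, and $Z$ is a direct summand of the $Z$-module $A$.*
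2. *For every commutative $\mathcal H$-algebra $R$, flat or not, the centre of $A\otimes_{\mathcal H}R$ is $Z_p\otimes_{\mathcal H_p}R$.*

The Shu–Zeng description of $Z$ is the case $R=\mathcal H$.

Identify $\operatorname{Spec}\mathcal H$ with $\mathfrak t/W$ so that $[\lambda]$ is the central character of highest weight $\lambda-\rho$. The *central reduction* of $A$ at $\lambda$ is $A_\lambda=A\otimes_{\mathcal H}k_{[\lambda]}$.

**Theorem B.**

1. *$Z$ is a unique factorisation domain. Every height one prime of $A$ is generated by a central element, and an automorphism of $A$ is determined by its restriction to $Z$.*
2. *$Z$ and the centres of all the $A_\lambda$ are strongly F-regular.*

For $\lambda\in\mathfrak t$ define $\sigma=\sigma(\lambda)\in\mathfrak t$ by $\sigma(h)^p=\lambda(h)^p-\lambda(h^{[p]})$. The centraliser $L=G^\sigma$ is a Levi subgroup with root system
$$\Phi_\sigma=\{\alpha:\lambda(h_\alpha)\in\mathbb F_p\}.$$
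A closed point of $\mathcal Z$ is a pair $z=(\eta,[\lambda])$, where $\eta\in S$ is conjugate to $\sigma+\nu$ for a nilpotent $\nu\in\mathfrak l=\operatorname{Lie}L$. Write $\nu=\sum\nu_\Psi$, summed over the irreducible components $\Psi$ of $\Phi_\sigma$.

Call $\Psi$ **critical** for $z$ if $\nu_\Psi$ is not regular in its simple factor and $\lambda(h_\alpha)\neq0$ for some $\alpha\in\Psi$.

**Theorem C.**

1. *A point $z$ lies in the Azumaya locus if and only if it has no critical component.*
2. *If $e$ is not regular, the non-Azumaya locus is nonempty and has pure codimension 3. At a dense set of its points, $\mathcal Z$ is smoothly equivalent to the vertex of the cone $x_1x_2=x_3x_4$.*
3. *If $e$ is not regular, every simple $A$-module has dimension $p^m$ or at most $(p-1)p^{m-1}$. Both values occur.*

If $e$ is regular, then $A=Z$ is a polynomial ring.

**Corollary D.** *Suppose $\Phi$ is irreducible and $e$ is not regular.*

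1. *$A_\lambda$ is an Azumaya algebra if and only if $\lambda(h_\alpha)\notin\mathbb F_p^\times$ for all $\alpha\in\Phi$.*
2. *The Azumaya locus of $A_\lambda$ is the smooth locus of its centre if and only if every component of $\Phi_\sigma$ contains a root $\alpha$ with $\lambda(h_\alpha)\ne0$.*

Some special cases were known. For $e=0$ we claim no novelty for B(1), for A(2) with $R=k$ (see [Ti]), or for the description of the singular points when $p\nmid|W|$. The fibrewise linear independence underlying A(1) is asserted for $p\gg0$ in [SZ1, §3.2]. Here it is derived from Frobenius splitting, which Tikaradze [Ti] applied earlier to central reductions of $U(\mathfrak g)$.

By C(2), the complete local rings of $Z$ are not all factorial when $e$ is not regular. So B(1) is a global statement.

## 2. Preliminaries

### 2.1 Quoted facts

For the following see [J2, §§6–8], [Ta, §1] and [Sl, §§3, 5].

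**(G1)** Levi subgroups satisfy the standard hypotheses. The $h_\alpha$ with $\alpha$ simple are linearly independent, and so are the corresponding $d\alpha$. For $s\in\mathfrak t$, the centraliser $G^s$ is a Levi subgroup. Its root system is $\Phi_s=\{\alpha:s(h_\alpha)=0\}$ and its Weyl group is the stabiliser $W_s$.

**(G2)** We have $k[\mathfrak g]^G=k[\mathfrak t]^W=k[P_1,\dots,P_r]$, with $P_i$ homogeneous of the same degrees $d_i$ as in characteristic 0. The quotient map $\pi:\mathfrak g\to\mathfrak c=\mathfrak t/W$ is flat, and it is smooth exactly at the regular elements. Each fibre is a finite union of even-dimensional orbits. The scheme $\mathcal N=\pi^{-1}(0)$ is normal and is resolved by the cotangent bundle of the flag variety.

Non-regular elements therefore have codimension at least 2 in each fibre. They are absent from the general fibre, so they have codimension at least 3 in $\mathfrak g$.

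**(G3)** Let $\Phi$ be irreducible. An element of $\mathfrak n=\bigoplus_{\beta>0}\mathfrak g_\beta$ is regular if and only if all its simple root coordinates are nonzero. The non-regular nilpotent elements form the closure of one orbit, the subregular orbit, of dimension $2N-2$. For every simple $\alpha$ this closure is $G\cdot\bigoplus_{\beta>0,\,\beta\ne\alpha}\mathfrak g_\beta$.

The next fact follows from Premet's theorem on the Kac–Weisfeiler conjecture and the Kac–Weisfeiler reduction to the centraliser of the semisimple part [J1, §§6–7].

**(R)** If $\eta$ is regular, all simple $U_\eta(\mathfrak g)$-modules have dimension $p^N$. If $\eta\in\mathfrak t$ and $\Phi_\eta=\{\pm\alpha\}$, their dimensions are exactly the numbers $jp^{N-1}$ with $1\le j\le p$.

Let $\gamma$ be a cocharacter associated to $e$, with grading $\mathfrak g=\bigoplus\mathfrak g(i)$. Then $S=e+\mathfrak v$, where $\mathfrak v$ is a graded complement to $[\mathfrak g,e]$. The action of $t^2\operatorname{Ad}\gamma(t)^{-1}$ contracts $S$ to $e$. It makes
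$$B=k[S]=k[x_1,\dots,x_n]$$
a graded ring with $\dim\mathfrak g(i)-\dim\mathfrak g(i+2)$ generators of degree $i+2$ for each $i\ge0$. The restriction $F_i=P_i|_S$ has degree $2d_i$.

From [GT, §§5, 7–9] we use two facts.

**(W1)** For the Kazhdan filtration, $\operatorname{gr}A=B$. There is a $p$-semilinear ring isomorphism $B\to Z_p$, $b\mapsto b^{(1)}$, and $\operatorname{gr}b^{(1)}=b^p$ for homogeneous $b$.

**(W2)** For $\eta\in S$ with maximal ideal $\mathfrak m_\eta\subset Z_p$, we have $U_\eta(\mathfrak g)\cong\operatorname{Mat}_{p^{N-m}}(A/\mathfrak m_\eta A)$.

We choose $f_i$ with PBW symbol $P_i$. Its image in $A$ is then central with symbol $F_i$.

### 2.2 The slice

The action map $G\times S\to\mathfrak g$ is smooth at $(1,e)$. By equivariance and contraction it is smooth everywhere. It is a morphism over $\mathfrak c$. Hence $\pi|_S$ is flat and is smooth exactly on the set $S_{\rm reg}$ of regular elements, and
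$$\operatorname{codim}_S(S\setminus S_{\rm reg})\ge3. \tag{1}$$

Write $S_c$ for the scheme-theoretic fibre over $c\in\mathfrak c$. The fibre $S_0$ is normal, and connected by contraction, so it is integral. The $F_i$ form a regular sequence, so $\operatorname{gr}k[S_c]=k[S_0]$. Thus every $S_c$ is integral, and $S_{\rm reg}\cap S_c$ is dense in it.

### 2.3 The Shu–Zeng theorem

We need this theorem together with its graded version, so we include a short proof along the lines of [SZ1, SZ2]. Put
$$C=B^p[F_1,\dots,F_r],\qquad \Omega=\Omega_{B/k}\Big/\sum_iB\,dF_i,$$
and let $\partial:B\to\Omega$ be the natural derivation.

**Proposition 2.1.**

1. *$C$ is free over $B^p$ on the $F^{\mathbf t}$. It is a normal complete intersection, regular at all primes of height at most 2, and $C=\ker\partial$.*
2. *$Z$ is free over $Z_p$ on the $f^{\mathbf t}$, and $\operatorname{gr}Z=C$. Moreover $\mathcal Z=S^{(1)}\times_{\mathfrak c^{(1)}}\operatorname{Spec}\mathcal H$ is a normal complete intersection.*
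3. *Simple $A$-modules have dimension at most $p^m$, with equality exactly over the Azumaya locus. This locus is the smooth locus of $\mathcal Z$, and it contains all points over $S_{\rm reg}$.*

*Proof.* (1) The $dF_i$ are independent over $K=\operatorname{Frac}B$, so the $F_i$ extend to a $p$-basis of $K$. Hence the $F^{\mathbf t}$ are independent over $K^p$, and $C=B^p[T_1,\dots,T_r]/(T_i^p-F_i^p)$. By the Jacobian criterion, $C$ is smooth over $S_{\rm reg}$. By the codimension bound (1) it is regular in codimension 2, and so normal. The kernel of $K\to\Omega\otimes_BK$ is $K^p(F_1,\dots,F_r)=\operatorname{Frac}C$, and $B\cap\operatorname{Frac}C=C$ by normality.

(2) We have $\mathcal H_p=k[\mathfrak c^{(1)}]$ and $\operatorname{gr}\mathcal H_p=k[P_1^p,\dots,P_r^p]$. So $\mathcal H$ is free over $\mathcal H_p$ on the $f^{\mathbf t}$. By part (1), the algebra $Z'=Z_p\otimes_{\mathcal H_p}\mathcal H$ embeds in $Z$ with $\operatorname{gr}Z'=C$. In particular $Z'$ is normal.

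By (W1), $A$ is free of rank $p^n$ over $Z_p$, so it has rank $p^{2m}$ over $Z'$. By (R) and (W2), $A$ has a simple module of dimension $p^m$, so its rank over $Z$ is at least $p^{2m}$. Thus $Z'\subseteq Z$ is finite and birational, and $Z'=Z$. The fibre product has dimension $n$ and is cut out by $r$ equations in $\mathbb A^{n+r}$.

(3) The PI degree of $A$ is $p^m$, so the first assertion is [BG, Proposition 3.1]. Points over $S_{\rm reg}$ are Azumaya by (R) and (W2).

Being free over $Z_p$, the $Z$-module $A$ is maximal Cohen–Macaulay. So it is free at a smooth point $z$. The determinant of $A_z\otimes_{Z_z} A_z^{\rm op}\to\operatorname{End}_{Z_z}A_z$ is a unit in codimension 1, hence a unit, and $z$ is Azumaya.

Conversely, let $A_z$ be Azumaya. It is free over $Z_z$, and it has finite global dimension by (W1). A simple $A_z$-module is a sum of copies of the residue field and has finite projective dimension over $Z_z$. So $Z_z$ is regular. ∎

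## 3. Factoriality

The first step uses Samuel's idea of descent by logarithmic derivatives [Fo].

**Proposition 3.1.** *$C$ is a unique factorisation domain.*

*Proof.* The module $\Omega$ has projective dimension at most 1. By (1) it is free at primes of height at most 2. The Auslander–Buchsbaum formula gives
$$\operatorname{depth}\Omega_{\mathfrak p}\ge\min(2,\operatorname{ht}\mathfrak p)\quad\text{for all primes }\mathfrak p\subset B.$$
Hence, for irreducible $b\in B$, the module $\Omega/b\Omega$ has no associated prime other than $bB$. That is, it is torsion-free over $B/bB$.

The class group of the graded normal domain $C$ is generated by homogeneous primes of height one [Fo, §10]. Let $\mathfrak q$ be such a prime. Since $B^p\subseteq C$, there is a unique prime of $B$ over $\mathfrak q$. It equals $bB$ for a homogeneous irreducible $b$. The ramification index $\epsilon$ satisfies $\epsilon\, v_{\mathfrak q}(b^p)=p$, so $\epsilon\in\{1,p\}$.

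If $\epsilon=p$, the divisor of $b^p$ on $\operatorname{Spec}C$ is $\mathfrak q$, so $\mathfrak q$ is principal.

If $\epsilon=1$, some element of $C$ has the form $bu$ with $u\in B\setminus bB$. Applying $\partial$ gives $u\,\partial b=-b\,\partial u$. By torsion-freeness, $\partial b=b\omega$ for some $\omega\in\Omega$. As $\partial$ preserves degrees, we may take $\omega$ homogeneous of degree 0. But $\Omega$ is generated by the $\partial x_j$, which have positive degree. Hence $\omega=0$ and $b\in\ker\partial=C$.

Finally, if $bv\in C$ with $v\in B$, then $v\in B\cap\operatorname{Frac}C=C$. So $\mathfrak q=bC$. ∎

Factoriality does not pass from $\operatorname{gr}Z$ to $Z$ for general filtered rings. Here it does, because $C$ is regular in codimension 2. The argument is of the type used by Danilov and Lipman [Li].

**Proposition 3.2.** *$Z$ is a unique factorisation domain.*

*Proof.* Let $I\subset Z$ be a height one prime. It suffices to show that $\operatorname{gr}I$ is principal, since a lift of a homogeneous generator then generates $I$. By Proposition 3.1, $\operatorname{gr}I=cJ$, where $c$ is homogeneous and the ideal $J$ lies in no height one prime. Suppose $J\ne C$, and let $\mathfrak q$ be a minimal prime over $J$.

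Let $\widetilde Z=\bigoplus_i Z_{\le i}t^i$ be the Rees ring, so that $\widetilde Z/t\widetilde Z=C$. The ideal $\widetilde I=\widetilde Z\cap I[t^{\pm1}]$ is a height one prime, and $\widetilde I/t\widetilde I=\operatorname{gr}I$. Let $(D,\mathfrak m)$ be the localisation of $\widetilde Z$ at the preimage of $\mathfrak q$, and put $M=\widetilde ID$.

The ring $D$ is normal and Gorenstein, because $D/tD=C_{\mathfrak q}$ is. The module $M$ is reflexive, and $M/tM\cong J_{\mathfrak q}$. The ideal $J_{\mathfrak q}$ has height at least 2, so it is not principal. Hence $M$ is not principal, so $D$ is not regular, so $C_{\mathfrak q}$ is not regular. By Proposition 2.1(1), $\dim C_{\mathfrak q}\ge3$. Thus $\ell:=\dim D\ge4$.

Since $C_{\mathfrak q}$ has depth at least 3 and $C_{\mathfrak q}/J_{\mathfrak q}$ has finite length,
$$H^1_{\mathfrak m}(J_{\mathfrak q})\cong C_{\mathfrak q}/J_{\mathfrak q}\ne0,\qquad H^2_{\mathfrak m}(J_{\mathfrak q})=0.$$
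Also $H^1_{\mathfrak m}(M)=0$ by reflexivity. We obtain an exact sequence
$$0\to C_{\mathfrak q}/J_{\mathfrak q}\to H^2_{\mathfrak m}(M)\xrightarrow{\,t\,}H^2_{\mathfrak m}(M)\to0. \tag{2}$$

By local duality, $H^2_{\mathfrak m}(M)$ is Matlis dual to $E=\operatorname{Ext}^{\ell-2}_D(M,D)$. For a prime $\mathfrak p\ne\mathfrak m$, the module $E_{\mathfrak p}$ is dual to $H^j_{\mathfrak p}(M_{\mathfrak p})$, where $j=\operatorname{ht}\mathfrak p-\ell+2\le1$. This vanishes, because either $j<0$, or $\operatorname{ht}\mathfrak p\ge2$ and $\operatorname{depth}M_{\mathfrak p}\ge2$.

So $E$ and $H^2_{\mathfrak m}(M)$ have finite length. A surjective endomorphism of a module of finite length is injective, which contradicts (2). ∎

*Proof of Theorem B(1).* It remains to prove the two assertions about $A$. By (1) and Proposition 2.1, $A$ is Azumaya at every height one prime of $Z$.

Let $a\in Z$ be a prime element. The module $A/aA$ is maximal Cohen–Macaulay over the domain $Z/aZ$. So it embeds in its localisation at the generic point, which is a central simple algebra. Hence $aA$ is prime. Every nonzero prime of $A$ meets $Z$ nontrivially and so contains such an ideal $aA$. This proves the claim on height one primes.

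Let $\phi$ be an automorphism of $A$ fixing $Z$ pointwise, and put
$$J=\{u\in A:\phi(x)u=ux\ \text{ for all }x\in A\}.$$
This is the kernel of a map of reflexive $Z$-modules, so it is reflexive. At a height one prime $\mathfrak p$, the Skolem–Noether theorem shows that $J_{\mathfrak p}$ is generated over $Z_{\mathfrak p}$ by a unit of $A_{\mathfrak p}$. By factoriality, $J=Zu$ for some $u$, and then $u^{-1}\in\bigcap_{\mathfrak p} A_{\mathfrak p}=A$. Units of $A$ are scalars by (W1). So $\phi=\mathrm{id}$. ∎

## 4. Frobenius splitting and Theorem A

For Gorenstein schemes of finite type over $k$, strong F-regularity is equivalent to F-rationality and is an open condition. We use four standard facts about such schemes [HH, Fe, FW].

**(F1)** For a smooth morphism $X\to Y$, the scheme $X$ is F-pure (respectively strongly F-regular) at a point if and only if $Y$ is so at its image.

**(F2)** A local ring $D$ is strongly F-regular if $D/xD$ is, for some nonzerodivisor $x$ in the maximal ideal.

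**(F3)** (Fedder) The complete intersection $B/(F_1,\dots,F_r)$ is F-pure at the origin if and only if $(F_1\cdots F_r)^{p-1}\notin(x_1^p,\dots,x_n^p)$.

**(F4)** (Fedder–Watanabe) A positively graded F-pure ring is strongly F-regular if it is so away from the vertex and its $a$-invariant is negative.

For (F4), the tight closure of zero in top local cohomology is graded and has finite length. Frobenius acts injectively on it and multiplies its degrees, which are negative, by $p$. So it is zero.

**Proposition 4.1.** *For every $e$ and every $c\in\mathfrak c$, the fibre $S_c$ is strongly F-regular.*

*Proof.* The cotangent bundle of the flag variety is Frobenius split in good characteristic [KLT]. Its ring of global functions is $k[\mathcal N]$, so $\mathcal N$ is F-pure. The map $G\times S_0\to\mathcal N$ is smooth, so $S_0$ is F-pure for every $e$.

We compute the $a$-invariant of $k[S_0]$. We have $\sum2d_i=\dim\mathfrak g+r$, and
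$$\sum_j(\deg x_j-1)=\sum_{i\ge0}(i+1)\big(\dim\mathfrak g(i)-\dim\mathfrak g(i+2)\big)=\dim\mathfrak g .$$
Therefore
$$a(k[S_0])=\sum_i2d_i-\sum_j\deg x_j=r-n,$$
which is negative unless $e$ is regular.

Let $Y\subset\mathcal N$ be the closed $G$-stable locus where $\mathcal N$ is not strongly F-regular. Suppose $Y\neq\emptyset$, and choose $e$ whose orbit is open in $Y$. Then $e$ is not regular. By transversality, $e$ is isolated in $S\cap Y$, and by contraction $S\cap Y=\{e\}$. By (F1), $S_0$ fails to be strongly F-regular exactly at its vertex. This contradicts (F4). So $\mathcal N$ is strongly F-regular, and hence so is $S_0$ for every $e$.

For general $c$, consider the graded ring $B[t]/(F_i-c_it^{2d_i})_{1\le i\le r}$ with $\deg t=1$. Its quotient by the nonzerodivisor $t$ is $k[S_0]$. By (F2) it is strongly F-regular at the vertex, hence everywhere by contraction. Inverting $t$ gives a ring isomorphic to $k[S_c][t^{\pm1}]$. Now apply (F1). ∎

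*Proof of Theorem A.* (1) Consider the homomorphism
$$k[T_1,\dots,T_r]/(T_1^p,\dots,T_r^p)\to B/(x_1^p,\dots,x_n^p),\qquad T_i\mapsto F_i .$$
The socle of the source is spanned by $(T_1\cdots T_r)^{p-1}$. Since $S_0$ is F-pure, (F3) shows that this element has nonzero image. So the map is injective.

By the graded Nakayama lemma, the $F^{\mathbf t}$ extend to a homogeneous basis of the free $B^p$-module $B$. By (W1) this lifts to a $Z_p$-basis of $A$ containing the $f^{\mathbf t}$.

Thus $Q=A/Z$ is free over $Z_p$, and so it is maximal Cohen–Macaulay over $Z$ (or zero). Since $Z$ is Gorenstein, $\operatorname{Ext}^1_Z(Q,Z)=0$. Hence $A=Z\oplus Q$ as $Z$-modules.

(2) Choose an $r\times r$ minor $\delta$ of the Jacobian matrix of the $F_i$ that is nonzero on $S_0$. It is homogeneous. Since $k[S_0]$ is a domain, either $\delta$ is a unit or $F_1,\dots,F_r,\delta^p$ is a homogeneous regular sequence. In both cases $B/\delta^pB$ is a graded free module over $k[F_1,\dots,F_r]$.

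Put $\Delta=\delta^{(1)}\in Z_p$. Then $\operatorname{gr}(A/\Delta A)=B/\delta^pB$, so $A/\Delta A$ is free over $\mathcal H$. Therefore multiplication by $\Delta$ is injective on
$$A_R:=A\otimes_{\mathcal H}R=Z_R\oplus Q_R,$$
where $Z_R=Z\otimes_{\mathcal H}R$ and $Q_R=Q\otimes_{\mathcal H}R$.

By Proposition 2.1(3), $A[\Delta^{-1}]$ is Azumaya over $Z[\Delta^{-1}]$. The centre of an Azumaya algebra commutes with base change, so $A_R[\Delta^{-1}]$ has centre $Z_R[\Delta^{-1}]$. The $Q_R$-component of a central element of $A_R$ is therefore killed by a power of $\Delta$, and so is zero. The centre of $A_R$ is thus $Z_R=Z_p\otimes_{\mathcal H_p}R$. ∎

*Proof of Theorem B(2).* By Theorem A, the centre of $A_\lambda$ is $k[S_c^{(1)}]$ with $c=\pi(\sigma)$. It is strongly F-regular by Proposition 4.1. These rings are the closed fibres of the flat morphism $\mathcal Z\to\operatorname{Spec}\mathcal H=\mathbb A^r$. Applying (F2) $r$ times at each closed point proves the claim for $Z$. ∎

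## 5. The Azumaya locus

Call two pointed schemes *smoothly equivalent* if their complete local rings become isomorphic after adjoining finitely many power series variables to each. Let $\mathcal Z_{\mathfrak g}=\mathfrak g^{(1)}\times_{\mathfrak c^{(1)}}\mathfrak t/W$ be the variety $\mathcal Z$ for $e=0$. Base change of the action map gives a smooth morphism
$$G^{(1)}\times\mathcal Z\to\mathcal Z_{\mathfrak g}. \tag{3}$$
The map $\mathfrak t/W\to\mathfrak c^{(1)}$ is induced by the Artin–Schreier map $\mathfrak t\to\mathfrak t^{(1)}$, $\lambda\mapsto\sigma(\lambda)$, which is étale and $W$-equivariant [Ta, §1.6].

Fix $z=(\eta,[\lambda])$, with $\sigma$, $\nu$ and $L$ as in the introduction.

**Lemma 5.1.** *$(\mathcal Z,z)$ is smoothly equivalent to the Frobenius twist of*
$$Y=\mathfrak l\times_{\mathfrak t/W_\sigma}\mathfrak t/W_\lambda\quad\text{at the point }(\nu,0).$$

*Proof.* The operator $\operatorname{ad}(\sigma+\nu)$ is invertible on $\mathfrak g/\mathfrak l$, so $G\times\mathfrak l\to\mathfrak g$ is smooth at $(1,\sigma+\nu)$. Together with (3), this reduces us to $\mathfrak l^{(1)}\times_{\mathfrak c^{(1)}}\mathfrak t/W$ at $(\sigma+\nu,[\lambda])$.

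The complete local ring of a quotient by a finite group is the ring of invariants of the stabiliser in the complete local ring upstairs. So the following maps induce isomorphisms of complete local rings:

- $\mathfrak t/W_\sigma\to\mathfrak t/W$ at $\sigma$;
- $\mathfrak t/W_\lambda\to\mathfrak t/W$ at $\lambda$;
- the Artin–Schreier map $\mathfrak t/W_\lambda\to\mathfrak t^{(1)}/W_\lambda$ at $\lambda$.

Substituting them in the fibre product gives $Y^{(1)}$ at $(\sigma+\nu,\sigma)$. Finally, translate by $-\sigma$, which is fixed by $L$ and by $W_\sigma$. ∎

We next split $Y$ into factors, by a standard reduction (compare [GP, §6]). Let $L_\Psi$ be the simple factors of the derived group of $L$. Call $\Psi$ *special* if $L_\Psi=SL_q$ with $p\mid q$, and in that case put $\widetilde L_\Psi=GL_q$. Otherwise put $\widetilde L_\Psi=L_\Psi$. Each $\widetilde L_\Psi$ satisfies the standard hypotheses. Write $\mathfrak l_\Psi\supset\mathfrak t_\Psi$ for its Lie algebra and Cartan subalgebra.

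**Lemma 5.2.** *$Y$ is the product of an affine space and the schemes*
$$Y_\Psi=\mathfrak l_\Psi\times_{\mathfrak t_\Psi/W(\Psi)}\mathfrak t_\Psi/W(\Psi\cap\Phi_\lambda).$$

*Proof.* Let $\Pi$ be a base of $\Phi_\sigma$. By (G1), the map $(d\alpha)_{\alpha\in\Pi}:\mathfrak t\to k^\Pi$ is onto. For each special $\Psi$ choose $t_\Psi\in\mathfrak t$ mapping to the basis vector of the first simple root of $\Psi$.

Since $p$ is good, these basis vectors give a basis of the cokernel of the Cartan matrix modulo $p$. So the $t_\Psi$ and the $h_\alpha$ ($\alpha\in\Pi$) are linearly independent, and their span maps onto $k^\Pi$. This span therefore has a complement $\mathfrak t_0$ killed by all $d\alpha$ with $\alpha\in\Pi$.

For special $\Psi$, identify $\mathfrak{sl}_q\oplus kt_\Psi$ with $\mathfrak{gl}_q$ by sending $t_\Psi$ to $E_{11}$. Root subgroups act on $t\in\mathfrak t$ by $\operatorname{Ad}(u_\alpha(c))t=t-c\,d\alpha(t)e_\alpha$. Hence this identification is $SL_q$-equivariant, and in the decomposition $\mathfrak l=\mathfrak t_0\oplus\bigoplus\mathfrak l_\Psi$ each $L_\Psi$ acts only on its own summand. The quotient maps defining $Y$ are therefore products. ∎

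*Proof of Theorem C(1).* By Proposition 2.1(3) and the two lemmas, we must show that $Y_\Psi$ is singular at $(\nu_\Psi,0)$ exactly when $\Psi$ is critical.

Put $W'=W(\Psi\cap\Phi_\lambda)$, the Weyl group of a Levi subgroup of $\widetilde L_\Psi$. The scheme $Y_\Psi$ is cut out in the affine space $\mathfrak l_\Psi\times\mathfrak t_\Psi/W'$ by the equations $P(x)=P(y)$, where $P$ runs over the basic invariants of $\widetilde L_\Psi$. It is finite over $\mathfrak l_\Psi$, so these equations define a complete intersection. Hence $Y_\Psi$ is smooth at a point exactly when their differentials are independent there.

If $\nu_\Psi$ is regular, the differentials are independent in the variable $x$, by (G2). If $\Psi\subseteq\Phi_\lambda$, then $Y_\Psi=\mathfrak l_\Psi$ is smooth.

Now let $\Psi$ be critical. Let $P$ be a basic invariant whose degree is the Coxeter number $h\ge2$ of $\Psi$. We show that $P(x)-P(y)$ has zero differential at $(\nu_\Psi,0)$.

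The group $W'$ belongs to a proper Levi subgroup, so its basic invariants have degree less than $h$. Thus $P(y)$ lies in the square of the maximal ideal of $0\in\mathfrak t_\Psi/W'$.

For the variable $x$, conjugate $\nu_\Psi$ into the sum of the positive root spaces. Expand $P$ in coordinates dual to a basis of weight vectors. A monomial contributing to $dP$ at $\nu_\Psi$ is a product of $h-1$ positive root coordinates and one further coordinate, and it has weight zero. So the sum of these $h-1$ positive roots is a root. The highest root has height $h-1$. Hence the summands are all simple and their sum is the highest root, so every simple root occurs among them. By (G3), some simple root coordinate of $\nu_\Psi$ vanishes. Therefore $dP=0$ at $\nu_\Psi$. ∎

Call $z$ *nodal* if $\Phi_\sigma=\{\pm\alpha\}$, $\lambda(h_\alpha)\ne0$ and $\nu=0$. By C(1), nodal points are not Azumaya.

*Proof of Theorem C(2).* At a nodal point there is a single factor $Y_\Psi$. For odd $p$ it is $\mathfrak{sl}_2\times_{\mathfrak t_\Psi/W(\Psi)}\mathfrak t_\Psi=\{a^2+bc=y^2\}$. For $p=2$ it is $\{(x,y)\in\mathfrak{gl}_2\times\mathbb A^1:\det(x-y)=0\}$. These are the cone $x_1x_2=x_3x_4$ and its product with a line, respectively.

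We next show that nodal points are dense in the singular locus of $\mathcal Z_{\mathfrak g}$. Let $(\sigma+\nu,[\lambda])$ have a critical component $\Psi$. Choose a simple root $\alpha$ of $\Psi$ with $a:=\lambda(h_\alpha)\in\mathbb F_p^\times$. By (G3), after conjugating by $L$ we may assume
$$\nu\in\mathfrak u:=\bigoplus_{\beta\in\Phi_\sigma^+\setminus\{\alpha\}}\mathfrak g_\beta .$$
On the hyperplane $E_{\alpha,a}=\{\mu\in\mathfrak t:\mu(h_\alpha)=a\}$, consider the morphism
$$E_{\alpha,a}\to\mathcal Z_{\mathfrak g},\qquad\mu\mapsto(\sigma(\mu)+\nu,[\mu]).$$
It sends $\lambda$ to the given point.

For $\beta\in\Phi\setminus\{\pm\alpha\}$, the vectors $h_\alpha$ and $h_\beta$ are independent. Indeed, in a base containing $\alpha$, the coroot $\beta^\vee$ has a nonzero coefficient on another simple coroot, and this coefficient is prime to the good prime $p$. So for general $\mu\in E_{\alpha,a}$ we have $\Phi_{\sigma(\mu)}=\{\pm\alpha\}$.

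For such $\mu$, the operator $\operatorname{ad}\sigma(\mu)$ is invertible on $\mathfrak u$. The orbit of $\sigma(\mu)$ under the unipotent radical with Lie algebra $\mathfrak u$ is then open and closed in $\sigma(\mu)+\mathfrak u$. So $\sigma(\mu)+\nu$ is conjugate to $\sigma(\mu)$, and the image of $\mu$ is nodal. This proves density.

The nodal set of $\mathcal Z_{\mathfrak g}$ is a finite union of irreducible sets, indexed by the pairs $(\alpha,a)$. Each has image of dimension $r-1$ in $\mathfrak t/W$, and its fibres are single orbits of dimension $2N-2$. So each has dimension $\dim\mathfrak g-3$.

The morphism (3) is smooth, hence open, and it respects both the singular and the nodal points. Density and pure codimension 3 therefore pass to $\mathcal Z$. Finally, if $e$ is not regular, the point $(e,[\rho])$ has $\sigma=0$ and has a critical component. So the locus is nonempty. ∎

*Proof of Theorem C(3).* By (R) and (W2), the simple $A$-modules with the $p$-character of a nodal point have dimensions $jp^{m-1}$ with $1\le j\le p$, and all of these occur. Nodal points exist by C(2), so both values in the statement occur. A simple module whose central character is itself nodal has $j\le p-1$, because that point is not Azumaya.

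Now let $V$ be a simple module of dimension $q<p^m$. Its central character $z$ is not Azumaya. After base change to the henselisation of $Z_z$, the algebra $A$ is semiperfect. The projective cover of $V$ then occurs $q$ times as a summand of the regular module. This decomposition descends to a connected affine étale neighbourhood $\operatorname{Spec}Z'\to\mathcal Z$ of $z$:
$$A':=A\otimes_ZZ'\cong M^{\oplus q}\oplus M',\qquad M\ne0 .$$

The ring $Z'$ is a normal domain and $A'$ is torsion-free over it. So $M$ has nonzero fibre at every closed point. The image of $\operatorname{Spec}Z'$ is open and contains $z$, so by C(2) some closed point $z'$ maps to a nodal point. Let $V'$ be a simple quotient of the fibre of $M$ at $z'$. It is a simple $A$-module with nodal central character. Hence
$$q\le\dim\operatorname{Hom}_{A'}(A',V')=\dim V'\le(p-1)p^{m-1}.\qquad ∎$$

## 6. Central reductions

*Proof of Corollary D.* By Theorem A, the centre of $A_\lambda$ is $k[S_c^{(1)}]$ with $c=\pi(\sigma)$. Its smooth points are the regular elements, that is, the points where all $\nu_\Psi$ are regular.

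The Azumaya locus of $A_\lambda$ is the restriction of that of $A$. One inclusion is clear. For the other, suppose $A_\lambda$ is Azumaya at $z$. It is locally free near $z$, and its rank is $p^{2m}$ because regular elements are dense in $S_c$. So there is a simple module of dimension $p^m$ over $z$, and $A$ is Azumaya at $z$.

Both "if" statements now follow from Theorem C(1).

For the converses, fix a component $\Psi$ of $\Phi_\sigma$. Take $\nu$ with $\nu_\Psi$ subregular and all other components regular. The orbit $O=G\cdot(\sigma+\nu)$ has dimension $2N-2$. A point of $O\cap S$ is singular in $S_c$, and by C(1) it is Azumaya exactly when $\Psi\subseteq\Phi_\lambda$. So it suffices to show that $O$ meets $S$.

Let $X=\overline{k^\times O}$. We claim that $\dim(X\cap\mathcal N)=2N-2$. This is clear if $c=0$. Otherwise $\dim X=2N-1$, and we choose $i$ with $c_i\ne0$. The identities $c_i^{d_j}P_j^{d_i}=c_j^{d_i}P_i^{d_j}$ hold on $X$. So $X\cap\mathcal N$ is the zero set of $P_i$ in $X$. It contains $0$, and the claim follows.

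By (G3), the closed $G$-stable set $X\cap\mathcal N$ contains the subregular orbit, and hence contains $e$. The set $G\cdot S$ is an open neighbourhood of $e$, so it meets $k^\times O$. It is stable under $G$, and under scalars because the contracting action preserves $S$. Therefore it contains $O$, and $O$ meets $S$. ∎

## References

- [BG] K. A. Brown, K. R. Goodearl, *Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension*, J. Algebra 198 (1997).
- [Fe] R. Fedder, *F-purity and rational singularity*, Trans. Amer. Math. Soc. 278 (1983).
- [Fo] R. Fossum, *The divisor class group of a Krull domain*, Springer, 1973.
- [FW] R. Fedder, K. Watanabe, *A characterization of F-regularity in terms of F-purity*, in Commutative Algebra, MSRI Publ. 15, 1989.
- [GP] I. Gordon, A. Premet, *Block representation type of reduced enveloping algebras*, Trans. Amer. Math. Soc. 354 (2002).
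- [GT] S. M. Goodwin, L. W. Topley, *Modular finite W-algebras*, Int. Math. Res. Not. (2019); arXiv:1705.06223.
- [HH] M. Hochster, C. Huneke, *F-regularity, test elements, and smooth base change*, Trans. Amer. Math. Soc. 346 (1994).
- [J1] J. C. Jantzen, *Representations of Lie algebras in prime characteristic*, in Representation Theories and Algebraic Geometry, Kluwer, 1998.
- [J2] J. C. Jantzen, *Nilpotent orbits in representation theory*, in Lie Theory, Progr. Math. 228, 2004.
- [JPS] J. Jeffries, V. Pandey, A. K. Singh, *The variety of nilpotent matrices is F-regular*, arXiv:2607.13787.
- [KLT] S. Kumar, N. Lauritzen, J. F. Thomsen, *Frobenius splitting of cotangent bundles of flag varieties*, Invent. Math. 136 (1999).
- [Kr] Ya. S. Krylyuk, *The Zassenhaus variety of a classical semisimple Lie algebra in finite characteristic*, Math. USSR-Sb. 58 (1987).
- [Li] J. Lipman, *Rings with discrete divisor class group: theorem of Danilov–Samuel*, Amer. J. Math. 101 (1979).
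- [PT] A. Premet, R. Tange, *Zassenhaus varieties of general linear Lie algebras*, J. Algebra 294 (2005).
- [Sl] P. Slodowy, *Simple singularities and simple algebraic groups*, Lecture Notes in Math. 815, 1980.
- [SZ1] B. Shu, Y. Zeng, *Centers and Azumaya loci of finite W-algebras*, arXiv:1710.05514.
- [SZ2] B. Shu, Y. Zeng, *On the Zassenhaus varieties of finite W-algebras in prime characteristic*, arXiv:2603.06940.
- [Ta] R. Tange, *The Zassenhaus variety of a reductive Lie algebra in positive characteristic*, Adv. Math. 224 (2010); arXiv:0811.4568.
- [Ti] A. Tikaradze, *Derivations of quantizations in characteristic p*, arXiv:1604.01124.
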